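\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\CC{\mathcal C}
\def\kk{\Bbbk}
\def\HT{H_{T}}
\def\HG{H_{G}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Syzygies and big polygon spaces]{A short proof of the syzygy order formula\\ for big polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Franz and Huang expressed the syzygy order of the equivariant cohomology
  of a big polygon space through a combinatorial invariant of its length vector.
  We give a short proof of their formula. Filtering the Koszul complex
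  by the number of elements that a set lacks to be long,
  we obtain an explicit sequence of free modules that exhibits the syzygy.
  Its exactness follows from the standard contraction of the Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact orientable manifold~\(X\) with a smooth action of the torus \(T=(S^{1})^{r}\).
Its equivariant cohomology~\(\HT^{*}(X)\) with coefficients in a field~\(\kk\) of characteristic~\(0\)
is a finitely generated module over \(R=H^{*}(BT)=\kk[t_{1},\dots,t_{r}]\).
Such a module~\(M\) is a \emph{\(k\)-th syzygy} if it fits into an exact sequence
\begin{equation}
  \label{eq:def-syzygy}
  0 \longrightarrow M \longrightarrow P_{1} \longrightarrow \dots \longrightarrow P_{k}
\end{equation}
in which the~\(P_{i}\) are finitely generated and free.
The \emph{syzygy order} of a non-free module is the largest such~\(k\).

Allday--Franz--Puppe showed that this number measures how much of the Atiyah--Bredon sequence of~\(X\)
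is exact \cite[Thm.~1.1]{AFP}. For example, the Chang--Skjelbred sequence, on which the GKM~method rests,
is exact precisely for second syzygies. They also proved that the syzygy order of~\(\HT^{*}(X)\)
is less than~\(r/2\) unless the module is free \cite[Cor.~1.4]{AFP}.
Franz~\cite{Franz} showed that this bound is sharp by means of the following manifolds.

Let \(r\ge1\), and fix a \emph{length vector}~\(\ell\in\R^{r}\).
For a subset~\(\gamma\) of \([r]=\{1,\dots,r\}\) put \(\ell(\gamma)=\sum_{j\in\gamma}\ell_{j}\).
One calls \(\gamma\) \emph{long} if \(\ell(\gamma)>\ell([r])/2\) and \emph{short} if \(\ell(\gamma)<\ell([r])/2\).
We require \(\ell\) to be \emph{generic}, so that every subset is long or short.
For~\(p\),~\(q\ge1\), the \emph{big polygon space}
\begin{equation}
  \label{eq:def-X}
  X(\ell) = \Bigl\{\, (u,z)\in(\C^{p})^{r}\times(\C^{q})^{r} \Bigm|
  \|u_{j}\|^{2}+\|z_{j}\|^{2}=1 \text{ for all~\(j\)},\;\; \sum_{j=1}^{r}\ell_{j}u_{j}=0 \,\Bigr\}
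\end{equation}
is then a compact orientable manifold, on which the \(j\)-th factor of~\(T\) acts by multiplying~\(z_{j}\).
Changing signs of the~\(\ell_{j}\) or permuting them only amounts to a change of coordinates \cite[Lemma~2.1]{Franz}.
Throughout, we therefore adopt the usual normalization
\begin{equation}
  \label{eq:normalization}
  0\le\ell_{1}\le\dots\le\ell_{r}.
\end{equation}
For a long set~\(\gamma\), let \(\sigma_{\ell}(\gamma)\) be the number of~\(j\in\gamma\)
such that \(\gamma\setminus\{j\}\) is short.
Let \(\mu(\ell)\) be the smallest positive value of~\(\sigma_{\ell}\).

\begin{theorem}[Franz--Huang]
  \label{thm:main}
  The \(R\)-module~\(\HT^{*}(X(\ell))\) has syzygy order~\(\mu(\ell)-1\).
\end{theorem}

See~\cite[Thm.~1.2]{FranzHuang}.
That the order is at most~\(\mu(\ell)-1\) had been shown by Franz,
who also conjectured equality \cite[Prop.~6.3, Conj.~6.6]{Franz}.
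The difficulty lies in the lower bound.
A first proof, in Huang's thesis~\cite{Huang}, relies on a quotient criterion for syzygies
and on Morse--Bott theory on manifolds with corners.
The proof in~\cite{FranzHuang} has two stages.
A criterion derived from the localization theorem reduces the problem
to the regularity of sequences made up of the~\(t_{j}\).
This regularity is then established by induction, through the analysis of an extremal counterexample.

We bypass both stages by writing down a sequence of the form~\eqref{eq:def-syzygy}.
Define the \emph{defect} of a set~\(\gamma\subset[r]\) as
\begin{equation}
  \label{eq:defect}
  \delta(\gamma) = \min\{\, \#\alpha \mid \text{\(\alpha\subset[r]\) and \(\gamma\cup\alpha\) is long} \,\},
\end{equation}
and let \(F_{k}\) be the free \(R\)-module on the sets of defect~\(k\).
The direct sum of the~\(F_{k}\) underlies the Koszul complex of~\(t_{1}^{q}\),~\dots,~\(t_{r}^{q}\).
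Keeping only those terms of the differential that raise the defect, we get maps~\(F_{k}\to F_{k+1}\).

\begin{theorem}
  \label{thm:exact}
  The sequence
  \(F_{0} \to F_{1} \to \dots \to F_{\mu(\ell)}\)
  is exact.
\end{theorem}

By the computation in~\cite[Sec.~4]{Franz}, which is also the point of departure of~\cite{FranzHuang},
the module~\(\HT^{*}(X(\ell))\) is built from the kernel of~\(F_{0}\to F_{1}\), its cokernel and a free module.
The lower bound is therefore immediate from Theorem~\ref{thm:exact}.
This computation and the standard description of syzygies by regular sequences
are the only results that we quote in the proof of Theorem~\ref{thm:main}.
In particular, we use no result of~\cite{FranzHuang}, and we include a proof of the upper bound.

Section~\ref{sec:koszul} contains two standard lemmas from algebra.
Both theorems are proven in Section~\ref{sec:big-polygon}.
In Section~\ref{sec:real} we note that the argument covers real big polygon spaces as well.

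\section{Syzygies and the Koszul complex}
\label{sec:koszul}

The field~\(\kk\) may be arbitrary in all algebraic statements below.
Modules over \(R=\kk[t_{1},\dots,t_{r}]\) are finitely generated and graded.
Degree shifts play no role and are suppressed.

A sequence \(a_{1}\),~\dots,~\(a_{k}\) in~\(R\) is \emph{\(M\)-regular}
if each~\(a_{i}\) acts injectively on the quotient \(M/(a_{1},\dots,a_{i-1})M\).
A module~\(M\) is a \(k\)-th syzygy if and only if every \(R\)-regular sequence
of length at most~\(k\) is \(M\)-regular \cite[Prop.~2.3]{AFP}.
(The latter condition serves as the definition in~\cite{FranzHuang}.)

\begin{lemma}
  \label{thm:extension}
  Let \(0\to M\to H\to K\to 0\) be an exact sequence of \(R\)-modules.
  A \(K\)-regular sequence \(a_{1}\),~\dots,~\(a_{k}\) is \(H\)-regular if and only if it is \(M\)-regular.
\end{lemma}

\begin{proof}
  Since \(a_{1}\) acts injectively on~\(K\), the snake lemma shows that it has the same kernel on~\(M\) as on~\(H\)
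  and that \(0\to M/a_{1}M\to H/a_{1}H\to K/a_{1}K\to 0\) is exact. Now use induction on~\(k\).
\end{proof}

Let \(\CC\) be the Koszul complex of~\(t_{1}^{q}\),~\dots,~\(t_{r}^{q}\).
It is the free \(R\)-module on the subsets~\(\gamma\subset[r]\), with differential
\begin{equation}
  \label{eq:koszul}
  d\gamma = \sum_{j\in\gamma} (-1)^{\#\{i\in\gamma\,\mid\, i>j\}}\, t_{j}^{q}\,(\gamma\setminus j).
\end{equation}
Here and below we drop the braces around singletons.

The following contraction is well known. Up to the ordering of the generators, it is a special case of
Fröberg's homotopy for the Taylor complex~\cite{Froberg}, see also~\cite{Seiler}.

\begin{lemma}
  \label{thm:homotopy}
  There is a \(\kk\)-linear map~\(h\colon\CC\to\CC\) with the following properties
  for every monomial~\(m\in R\) and every non-empty~\(\gamma\subset[r]\).
  \begin{enumerate}
  \item \label{h1} \(h(m\gamma)\) is zero or an \(R\)-multiple of~\(\gamma\cup v\) for some~\(v>\max\gamma\).
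  \item \label{h2} \((dh+hd)(m\gamma)=m\gamma\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a monomial~\(m\) and any~\(\gamma\subset[r]\), let \(v\) be the largest element
  of the set \(\gamma\cup\{\,j \mid \text{\(t_{j}^{q}\) divides \(m\)}\,\}\). Put
  \begin{equation}
    h(m\gamma) = (m/t_{v}^{q})\,(\gamma\cup v) \qquad\text{if \(v\notin\gamma\),}
  \end{equation}
  and \(h(m\gamma)=0\) if \(v\in\gamma\) or if that set is empty. Then \eqref{h1} is clear.

  To verify~\eqref{h2}, note that all terms of~\(d(m\gamma)\) have the same~\(v\) as~\(m\gamma\).
  If \(v\in\gamma\), then \(h\) kills \(m\gamma\) as well as all terms of~\(d(m\gamma)\)
  except for \(m\,t_{v}^{q}\,(\gamma\setminus v)\), which it sends to~\(m\gamma\).
  If \(v\notin\gamma\), then the term~\(j=v\) of~\(dh(m\gamma)\) is \(m\gamma\).
  The other terms add up to~\(-hd(m\gamma)\) because adjoining \(v\) to~\(\gamma\)
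  reverses all signs in~\eqref{eq:koszul}.
\end{proof}

\section{Big polygon spaces}
\label{sec:big-polygon}

Let \(\ell\) be a generic length vector satisfying~\eqref{eq:normalization}, and write \(\mu=\mu(\ell)\).
The empty set is short, \([r]\) is long, and supersets of long sets are long.

The next lemma is the combinatorial core of the proof.
The device of enlarging a long set by a large index and then counting its short facets
also occurs in the proof of~\cite[Thm.~3.2]{FranzHuang}.

\begin{lemma}
  \label{thm:defect}
  Let \(0<k<\mu\), and let \(\gamma\subset[r]\) be a set with \(\delta(\gamma)\le k\).
  Then \(\gamma\) is non-empty, and \(\delta(\gamma\cup v)\le k-1\) for every~\(v\in[r]\) with~\(v>\max\gamma\).
\end{lemma}

\begin{proof}
  A long set of minimal size has \(\delta(\emptyset)>0\) elements, and removing any of them makes it short.
  Hence \(\delta(\emptyset)\ge\mu\), which shows \(\gamma\ne\emptyset\).

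  Choose \(\alpha\subset[r]\setminus\gamma\) with~\(\#\alpha\le k\) such that \(\gamma\cup\alpha\) is long,
  and consider the long set \(\beta=\gamma\cup v\cup\alpha\).
  Suppose that \(\delta(\gamma\cup v)\ge k\). Then \(v\notin\alpha\) and \(\#\alpha=k\),
  and \(\beta\setminus j\) is short for every~\(j\in\alpha\).
  For~\(j\in\gamma\cup v\), on the other hand, we have \(\ell_{j}\le\ell_{v}\) and therefore
  \begin{equation}
    \ell(\beta\setminus j) \ge \ell(\beta\setminus v) = \ell(\gamma\cup\alpha),
  \end{equation}
  so that \(\beta\setminus j\) is long. Thus \(\sigma_{\ell}(\beta)=k\), which is impossible since \(0<k<\mu\).
\end{proof}

Let \(L_{k}\subset\CC\) be the \(R\)-submodule spanned by the sets of defect at most~\(k\).
In particular, \(L_{-1}=0\), and \(L_{0}\) is spanned by the long sets.
Removing an element from a set raises the defect by at most~\(1\), so \(dL_{k}\subset L_{k+1}\).
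Hence \(d\) turns the free modules
\begin{equation}
  F_{k} = L_{k}/L_{k-1}
\end{equation}
into a complex \(F_{0}\to F_{1}\to\cdots\). This is the sequence described in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  We have to show exactness at~\(F_{k}\) for~\(0<k<\mu\). Lemmas~\ref{thm:homotopy} and~\ref{thm:defect} give
  \begin{equation}
    h(L_{k})\subset L_{k-1}
    \qquad\text{and}\qquad
    c = dhc+hdc \quad\text{for all~\(c\in L_{k}\).}
  \end{equation}
  A cycle in~\(F_{k}\) is represented by some~\(c\in L_{k}\) with~\(dc\in L_{k}\).
  Both \(hc\) and~\(hdc\) then lie in~\(L_{k-1}\).
  So the class of~\(c\) in~\(F_{k}\) is the image of the class of~\(hc\) in~\(F_{k-1}\).
\end{proof}

For \(r\)~odd and \(\ell=(1,\dots,1)\), the defect of a short set~\(\gamma\) is \(\mu-\#\gamma\).
In this case \(F_{1}\to\dots\to F_{\mu}\) is the tail of the Koszul resolution,
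as used in~\cite[Sec.~5]{Franz} to treat equilateral big polygon spaces.

We now recall Franz's computation of the equivariant cohomology.

\begin{proposition}[{\cite[Sec.~4]{Franz}}]
  \label{thm:franz}
  Assume that \(\kk\) has characteristic~\(0\), and define
  \(\iota\colon L_{0}\oplus L_{0}\to\CC\) by \(\iota(a,b)=a+db\).
  Up to degree shifts, there is an exact sequence of \(R\)-modules
  \begin{equation*}
    0 \longrightarrow \coker\iota \longrightarrow \HT^{*}(X(\ell)) \longrightarrow \ker\iota \longrightarrow 0.
  \end{equation*}
\end{proposition}

In~\cite{Franz} this sequence comes from Poincaré--Alexander--Lefschetz duality
in \(V^{r}=(S^{2p+2q-1})^{r}\), and \(\iota\) is the map in equivariant homology
induced by the inclusion \(V^{r}\setminus X(\ell)\hookrightarrow V^{r}\).
Its source is free on classes~\([V_{J}]\) and~\([W_{J}]\) for short~\(J\),
and its target is free on the~\([V_{J}]\) for all~\(J\subset[r]\).
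It sends \([V_{J}]\) to~\([V_{J}]\) and \([W_{J}]\) to~\(\sum_{j\notin J}\pm t_{j}^{q}\,[V_{J\cup j}]\), with Koszul signs.
Our notation results from replacing each~\(J\) by its complement, as in~\cite{FranzHuang},
and adjusting the signs of the basis elements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write \(H=\HT^{*}(X(\ell))\), \(K=\ker\iota\) and \(M=\coker\iota\).
  Since \(dL_{0}\subset L_{1}\), we have
  \begin{align}
    K &\cong \{\, b\in L_{0} \mid db\in L_{0} \,\} = \ker(F_{0}\to F_{1}), \\
    M &= \CC/(L_{0}+dL_{0}) \cong N \oplus \CC/L_{1},
  \end{align}
  where \(N=\coker(F_{0}\to F_{1})\) and \(\CC/L_{1}\) is free.
  Theorem~\ref{thm:exact} provides the exact sequences
  \begin{gather}
    0 \longrightarrow K \longrightarrow F_{0} \longrightarrow \dots \longrightarrow F_{\mu}, \\
    0 \longrightarrow N \longrightarrow F_{2} \longrightarrow \dots \longrightarrow F_{\mu},
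  \end{gather}
  the second one being vacuous for~\(\mu=1\).
  Hence \(K\) is a \((\mu+1)\)-st syzygy, and \(N\) and~\(M\) are \((\mu-1)\)-st syzygies.
  By Proposition~\ref{thm:franz} and Lemma~\ref{thm:extension},
  an \(R\)-regular sequence of length at most~\(\mu\) is therefore \(H\)-regular if and only if it is \(M\)-regular
  (\emph{cf.}~\cite[Lemma~6.2]{Franz}). In particular, \(H\) is a \((\mu-1)\)-st syzygy.

  To see that \(H\) is not a \(\mu\)-th syzygy, which is Franz's bound \cite[Prop.~6.3]{Franz},
  it suffices to find an \(R\)-regular sequence of length~\(\mu\) that is not \(M\)-regular.
  Take a long set~\(\beta\) with~\(\sigma_{\ell}(\beta)=\mu\), and let \(j_{1}\),~\dots,~\(j_{\mu}\)
  be the elements whose removal makes it short. The vanishing of~\(d\beta\) in~\(M\) reads
  \begin{equation}
    \sum_{i=1}^{\mu} \pm\, t_{j_{i}}^{q}\,(\beta\setminus j_{i}) = 0.
  \end{equation}
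  So \(t_{j_{\mu}}^{q}\) annihilates the class of~\(\beta\setminus j_{\mu}\)
  in~\(M/(t_{j_{1}}^{q},\dots,t_{j_{\mu-1}}^{q})M\).
  This class is non-zero: as \(d\) vanishes modulo~\((t_{1},\dots,t_{r})\),
  the short sets form a \(\kk\)-basis of the further quotient~\(M/(t_{1},\dots,t_{r})M\).
  Thus \(t_{j_{1}}^{q}\),~\dots,~\(t_{j_{\mu}}^{q}\) is a sequence of the required kind.
\end{proof}

\section{The real case}
\label{sec:real}

Replacing \(\C\) by~\(\R\) in~\eqref{eq:def-X} gives the \emph{real big polygon space}~\(Y(\ell)\).
It carries an action of~\(G=(\Z_{2})^{r}\), whose \(j\)-th generator sends \(z_{j}\) to~\(-z_{j}\).
Let \(\kk\) now have characteristic~\(2\), so that \(R=H^{*}(BG)\) is a polynomial ring
on generators \(t_{1}\),~\dots,~\(t_{r}\) of degree~\(1\).

\begin{theorem}[{\cite[Thm.~5.4]{FranzHuang}}]
  For~\(p>1\), the \(R\)-module~\(\HG^{*}(Y(\ell))\) has syzygy order~\(\mu(\ell)-1\).
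\end{theorem}

\begin{proof}
  For~\(p>1\), the exact sequence of Proposition~\ref{thm:franz} holds with \(\HG^{*}(Y(\ell))\) as its middle term.
  This is due to Puppe \cite[Prop.~3.11, eqs.~(3.19)--(3.22)]{Puppe};
  compare \cite[Sec.~5]{FranzHuang} for the notation.
  The proof of Theorem~\ref{thm:main} used nothing about~\(H\) but this sequence,
  and nothing about the characteristic of~\(\kk\) or the degree of the~\(t_{j}\). It therefore applies without change.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AFP}
C.~Allday, M.~Franz, V.~Puppe,
Equivariant cohomology, syzygies and orbit structure,
\emph{Trans.\ Amer.\ Math.\ Soc.}~\textbf{366} (2014), 6567--6589; arXiv:1111.0957.

\bibitem{Franz}
M.~Franz,
Big polygon spaces,
\emph{Int.\ Math.\ Res.\ Not.}~\textbf{2015} (2015), 13379--13405; arXiv:1403.4485.

\bibitem{FranzHuang}
M.~Franz, J.~Huang,
The syzygy order of big polygon spaces,
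\emph{Algebr.\ Geom.\ Topol.}~\textbf{20} (2020), 2657--2675.
Statements are numbered as in arXiv:1904.01051.

\bibitem{Froberg}
R.~Fr\"oberg,
Some complex constructions with applications to Poincar\'e series,
pp.~272--284 in: \emph{S\'eminaire d'Alg\`ebre Paul Dubreil},
Lecture Notes in Math.~\textbf{740}, Springer, Berlin 1979.

\bibitem{Huang}
J.~Huang,
Ph.\,D.~thesis, University of Western Ontario, 2018.

\bibitem{Puppe}
V.~Puppe,
Equivariant cohomology of \((\Z_{2})^{r}\)-manifolds and syzygies,
\emph{Fund.\ Math.}~\textbf{243} (2018), 55--74; arXiv:1512.09064.

\bibitem{Seiler}
W.\,M.~Seiler,
Taylor and Lyubeznik resolutions via Gr\"obner bases,
\emph{J.~Symbolic Comput.}~\textbf{34} (2002), 597--608; arXiv:math/0208246.

\end{thebibliography}

\end{document}
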